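\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}

\title{A Positive Integral for the Irrationality\\ of One of $\zeta(5),\zeta(7),\dots,\zeta(25)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zudilin's elementary proof that one of $\zeta(5),\zeta(7),\dots,\zeta(25)$ is irrational relies on the prime number theorem and on an asymptotic comparison of two hypergeometric series, carried out with Stirling's formula and Laplace's method for sums. We change the series so that their relevant combination becomes the integral of a visibly positive function. No comparison is then required, and neither the prime number theorem nor Stirling's formula is used. The proof is self-contained, and its numerical part can be checked by hand.
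\end{abstract}

\section{Introduction}\label{s1}

After Ap\'ery's theorem on $\zeta(3)$ and the work of Ball and Rivoal~\cite{BR}, the values $\zeta(s)=\sum_{\ell\ge1}\ell^{-s}$ at odd $s\ge5$ were studied in short lists. An irrational one was found with $s\le21$ in~\cite{Ri} and with $s\le11$ in~\cite{Zu04}, both times by the saddle-point method. Recently Fauzan~\cite{Fa} proved that $\zeta(5)$ itself is irrational, through a much longer analysis of Hankel determinants (see also~\cite{Da}). This note is about how little is needed for the following statement, which Zudilin~\cite{Zu18} proved by elementary means.

\begin{theorem}
At least one of the numbers $\zeta(5),\zeta(7),\dots,\zeta(25)$ is irrational.
\end{theorem}

We keep two known devices. A symmetry of the rational function being summed removes the even zeta values~\cite{BR}. Subtracting its sum over half-integers from seven times its sum over integers removes $\zeta(3)$; this is the `twist by half' of~\cite{Zu18}. The delicate point is that the difference might vanish. In~\cite{Zu18}, and in the extensions \cite{Sp,FSZ}, this is excluded by locating the dominant terms of the series and showing that the quotient of the sums tends to~$1$.

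The closest predecessor of our argument is Zudilin's note~\cite{Zu18b}. It writes the difference as a multiple integral with a kernel of the shape $3(1-y)^{-M}-4(1+y)^{-M}$, which changes sign on $0<y<1$. Our main observation is that one more pair of zeros in the rational function turns the minus into a plus. Non-vanishing is then evident, and smallness follows from a pointwise bound for the integrand, as in Beukers' proof~\cite{Be} of Ap\'ery's theorem.

Throughout, $n=2m$ is a positive even integer. Put
\[
P(t)=\frac1{n!^{10}}\prod_{j=-5n-1}^{5n+1}(2t+j),\qquad
G(t)=\frac{n!}{\prod_{k=-m}^{m}(t+k)},\qquad
R(t)=P(t)\,G(t)^{26};
\]
the additional zeros come from $j=\pm(5n+1)$. The function $R(t)$ is odd and is $O(t^{-2})$ at infinity. Our linear forms are
\begin{equation}\label{e1}
r_n=7\sum_{\nu=m+1}^\infty R(\nu)-\sum_{\nu=1}^\infty R\bigl(\nu-\tfrac12\bigr).
\end{equation}

Section~\ref{s2} deals with the denominators of these forms and Section~\ref{s3} with their sign and size. The theorem is deduced in Section~\ref{s4}, which ends with a few comments.

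\section{Arithmetic properties}\label{s2}

Let $d_n$ be the least common multiple of $1,2,\dots,n$. We need it to be small only for infinitely many~$n$, and for this a classical argument based on Chebyshev's identity~\cite{Ch} is enough.

\begin{lemma}\label{l1}
If $\lambda>e$, then $d_n<\lambda^n$ for infinitely many even $n$.
\end{lemma}

\begin{proof}
Suppose not. As the sequence $d_1,d_2,\dots$ is non-decreasing, there is then a constant $c>0$ with $d_j\ge c\lambda^{j+1}$ for all $j\ge1$. We have $N!=\prod_{k=1}^Nd_{\lfloor N/k\rfloor}$, because on either side the exponent of a prime $p$ is the number of pairs of positive integers $(k,\alpha)$ with $kp^\alpha\le N$. Hence
\[
N^N\ge N!\ge c^N\lambda^{N(1+1/2+\dots+1/N)}\ge\bigl(cN^{\log\lambda}\bigr)^N,
\]
which fails for large $N$ since $\log\lambda>1$.
\end{proof}

The next two lemmas are of a standard type (compare \cite[Lemmas~15 and~16]{Zu04} and \cite[Section~2]{Zu18}), and we prove them in full. Expand $R(t)$ in partial fractions:
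\begin{equation}\label{e2}
R(t)=\sum_{i=1}^{26}\sum_{k=-m}^m\frac{a_{i,k}}{(t+k)^i}.
\end{equation}

\begin{lemma}\label{l2}
All the numbers $d_n^{26-i}a_{i,k}$ are integers.
\end{lemma}

\begin{proof}
Fix $k$ and substitute $t=-k+d_nx$. The number in question is the coefficient of $x^{26-i}$ in the power series $(t+k)^{26}R(t)$, so it suffices to show that $(t+k)G(t)$ and $P(t)$ belong to the ring $\Z[[x]]$. For the first of them,
\[
(t+k)G(t)=\pm\binom n{m+k}\prod_{\substack{|j|\le m\\ j\ne k}}\Bigl(1+\frac{d_n}{j-k}\,x\Bigr)^{-1}\in\Z[[x]].
\]
The polynomial $P(t)$ is a product of three linear factors $a+2d_nx$ and ten binomial coefficients $\binom{a+2d_nx}n$, with various $a\in\Z$. The latter lie in $\Z[x]$ by Vandermonde's convolution:
\[
\binom{a+2d_nx}n=\binom an+\sum_{j=1}^n\binom a{n-j}\,\frac{2d_nx}j\prod_{\ell=1}^{j-1}\Bigl(\frac{2d_nx}\ell-1\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{l3}
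We have $d_n^{26}r_n\in\Z+\Z\zeta(5)+\Z\zeta(7)+\dots+\Z\zeta(25)$.
\end{lemma}

\begin{proof}
Let $a_i=\sum_ka_{i,k}$. Since $R(t)$ is odd and the expansion \eqref{e2} is unique, we have $a_{i,-k}=(-1)^{i+1}a_{i,k}$, so $a_i=0$ for even~$i$. Also $a_1=\lim_{t\to\infty}tR(t)=0$.

For $i\ge1$ and $|k|\le m$, a shift of the summation index gives, as $N\to\infty$,
\begin{align*}
\sum_{\nu=m+1}^N\frac1{(\nu+k)^i}&=\sum_{\ell=1}^N\frac1{\ell^i}+b_{i,k}+o(1),\\
\sum_{\nu=1}^N\frac1{(\nu+k-\frac12)^i}&=\sum_{\ell=1}^N\frac{2^i}{(2\ell-1)^i}+\hat b_{i,k}+o(1).
\end{align*}
Here $b_{i,k}=-\sum_{\ell=1}^{m+k}\ell^{-i}$, and $\hat b_{i,k}$ is a sum of the $|k|$ terms $\pm2^i/(2\ell-1)^i$ with $1\le\ell\le|k|$. As $m+k\le n$ and $2|k|-1<n$, both $d_n^ib_{i,k}$ and $d_n^i\hat b_{i,k}$ are integers. Truncate the two series in \eqref{e1} at $\nu=N$, insert \eqref{e2} and let $N\to\infty$. Since $\sum_{\ell\ge1}2^i/(2\ell-1)^i=(2^i-1)\zeta(i)$ for $i\ge2$, we get
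\[
r_n=\sum_{i=3,5,\dots,25}(8-2^i)\,a_i\,\zeta(i)+\sum_{i,k}a_{i,k}\bigl(7b_{i,k}-\hat b_{i,k}\bigr).
\]
The coefficient of $\zeta(3)$ is zero, and Lemma~\ref{l2} completes the proof.
\end{proof}

\section{Sign and size}\label{s3}

\begin{lemma}\label{l4}
With $y=\sqrt{x_1\cdots x_{26}}$, we have
\begin{equation}\label{e3}
r_n=\frac{(10n+3)!}{n!^{10}}\int_{(0,1)^{26}}\biggl(\frac3{(1-y)^{10n+4}}+\frac4{(1+y)^{10n+4}}\biggr)\prod_{i=1}^{26}x_i^{2n}(1-x_i)^n\,\dd x_i.
\end{equation}
In particular, $r_n>0$.
\end{lemma}

\begin{proof}
The terms $R(t)$ of \eqref{e1} with $t\le5m+\frac12$ vanish. The other terms are taken at $t=5m+1+u/2$ for $u=0,1,2,\dots$, with the weights $7,-1,7,-1,\dots$, that is, $3+4(-1)^u$. At such a point,
\[
P(t)=\frac{(10n+3)!}{n!^{10}}\binom{u+10n+3}u
\qquad\text{and}\qquad
G(t)=\int_0^1x^{2n+u/2}(1-x)^n\,\dd x,
\]
the second formula being Euler's beta integral. Thus $G(t)^{26}$ is the integral of $y^u\prod_ix_i^{2n}(1-x_i)^n$ over the cube. It remains to sum over $u$ by means of
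\[
\sum_{u=0}^\infty\binom{u+10n+3}u(\pm y)^u=\frac1{(1\mp y)^{10n+4}}.
\]
Summation under the integral sign is allowed because, apart from the bounded weights, all terms are positive and the sum of their integrals converges.
\end{proof}

\begin{lemma}\label{l5}
For all sufficiently large even $n$, we have $r_n<(4/11)^{26n}$.
\end{lemma}

\begin{proof}
Let $g$ be the geometric mean of $x_1,\dots,x_{26}$, so that $y=g^{13}$, and put $w=\frac{27}4g^2(1-g)$. The inequality of arithmetic and geometric means, used twice, gives $\prod_i(1-x_i)^{1/26}\le1-\frac1{26}\sum_ix_i\le1-g$. Therefore
\[
\prod_{i=1}^{26}x_i^2(1-x_i)\le\Bigl(\frac{4w}{27}\Bigr)^{26}.
\]
The identity $1-w=(3g-2)^2\cdot\frac{3g+1}4$ shows that $w\le1$. We also have $w\le\frac{41}{40}(1-y)$. Indeed, for $g\le\frac34$ this follows from $y\le(\frac34)^{13}<\frac1{41}$. For $\frac34\le g\le1$ we have $3g-2\ge g^6$, since this is true at both endpoints and $g^6$ is convex; hence $1-w\ge g^{12}\cdot g=y$.

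Consequently $w^{26n}\le w^{10n+4}\le\bigl(\frac{41}{40}(1-y)\bigr)^{10n+4}$, and the integrand in \eqref{e3} is at most $7(\frac{41}{40})^{10n+4}(\frac4{27})^{26n}$. The multinomial coefficient $(10n)!/n!^{10}$ is at most $10^{10n}$, so
\[
r_n\le8(10n+3)^3\Bigl(\Bigl(\frac{41}4\Bigr)^{10}\Bigl(\frac4{27}\Bigr)^{26}\Bigr)^n.
\]
The lemma follows, because $(\frac{41}4)^{10}<13\cdot10^9<6^{13}<(\frac{27}{11})^{26}$.
\end{proof}

\section{Conclusion}\label{s4}

Suppose that $\zeta(5),\zeta(7),\dots,\zeta(25)$ are rational, with common denominator $q\ge1$. By Lemmas~\ref{l3} and~\ref{l4}, the number $qd_n^{26}r_n$ is a positive integer for every even $n\ge2$. Lemma~\ref{l5} then forces $d_n>q^{-1/26}(11/4)^n$ for all large even~$n$. This contradicts Lemma~\ref{l1}, applied with any $\lambda$ such that $e<\lambda<11/4$. The theorem is proved.\qed

\medskip
Apart from the extra pair of zeros, our function differs from the one in~\cite{Zu18} in the length of its numerator, which has about $10n$ factors rather than $6n$; this length is a free parameter already in~\cite{BR}. The longer numerator makes $r_n$ small enough to afford the denominator $d_n^{26}$ in place of $d_n^{25}$, which is why Lemma~\ref{l2} can ignore all cancellation between $P$ and~$G$. The use of Lemma~\ref{l1} is independent of these changes. It would also remove the prime number theorem from~\cite{Zu18}, where that is done at the cost of extending the list to $\zeta(33)$.

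Finally, $\zeta(3)$ plays no special role. For odd $h$ with $3\le h\le25$, replace $7$ in \eqref{e1} by $2^h-1$. The factors $8-2^i$ in the proof of Lemma~\ref{l3} become $2^h-2^i$, and the numerators $3$ and $4$ in \eqref{e3} become $2^{h-1}-1$ and $2^{h-1}$, which are still positive. The same proof then yields an irrational number other than $\zeta(h)$ among $\zeta(3),\zeta(5),\dots,\zeta(25)$. So at least two of these twelve numbers are irrational, which is the form of Zudilin's result quoted in~\cite{FSZ}.

\end{document}
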